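\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cf}{\operatorname{cf}}

\title{$G_\delta$ covers and the structure of hereditarily normal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every hereditarily normal compactum has a closed subspace of density at most $\cont$ whose complement splits into disjoint open sets, each with a boundary that has at most one non-isolated point. We deduce that every $G_\delta$ cover of a finite product of hereditarily normal compacta has a subcover of size at most $\cont$. So Arhangel'skii's questions on $G_\delta$ covers have positive answers for these spaces. We also show that hereditarily normal compacta satisfy $|X|\leq 2^{c(X)\cdot\cont}$, $d(X)\leq (c(X)^\omega)^+$ and $hL(X)\leq s(X)^\omega$, and that under PFA they all satisfy $|X|\leq 2^{c(X)}$.
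\end{abstract}

\maketitle

\section{Introduction}

Arhangel'skii's theorem \cite{A} that a first countable compactum has at most $\cont$ points says that one particular $G_\delta$ cover, the cover by singletons, is small. He went on to ask whether something similar holds for all $G_\delta$ covers. Let $X_\kappa$ denote $X$ with the topology generated by the intersections of $\kappa$ many open sets, and write $X_\delta$ when $\kappa=\omega$.

\begin{question}[Arhangel'skii]\label{QA}
Does every compactum $X$ satisfy $L(X_\delta)\leq\cont$, or at least $wL(X_\delta)\leq\cont$?
\end{question}

Both parts fail in general. Spadaro and Szeptycki \cite{SS} constructed a compactum with $wL(X_\delta)=\cont^+$, and Usuba \cite{U} showed that neither invariant has a bound below the first $\omega_1$-strongly compact cardinal. What is left is to understand which compacta behave as Arhangel'skii expected. Juh\'asz \cite{J} proved the weak inequality for ccc compacta. The strong one is due to Fleischman and Williams \cite{FW} in the linearly ordered case and to Pytkeev \cite{P} in the countably tight case; see \cite{BS} for later extensions of Pytkeev's theorem. We will show that in the Fleischman--Williams theorem the order can be replaced by a separation axiom, namely hereditary normality ($T_5$).

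The reason is a structure theorem which says that, above the continuum, every $T_5$ compactum resembles an ordered one. The complement of a closed set in an ordered compactum is a disjoint union of convex open sets, each with at most two boundary points. We prove that in a $T_5$ compactum the same holds for many closed sets, once ``at most two points'' is weakened to ``at most one non-isolated point''.

This resemblance also shows in cardinal functions. Ordered compacta satisfy
$$|X|\leq 2^{c(X)},\qquad d(X)\leq c(X)^+,\qquad hL(X)\leq s(X).$$
For $T_5$ compacta the classical result is Shapirovskii's inequality $w(X)\leq 2^{c(X)}$ (see \cite[Chapter 3]{Ju}). It gives only $|X|\leq 2^{2^{c(X)}}$, $d(X)\leq 2^{c(X)}$ and $hL(X)\leq 2^{s(X)}$. At the countable level the double exponent cannot be avoided, since under $\diamondsuit$ Fedorchuk \cite{F} built a hereditarily separable $T_5$ compactum of cardinality $2^\cont$. It turns out that no such example exists at higher cardinals: every $T_5$ compactum satisfies
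$$|X|\leq 2^{c(X)\cdot\cont},\qquad d(X)\leq (c(X)^\omega)^+,\qquad hL(X)\leq s(X)^\omega .$$
To our knowledge these inequalities, the structure theorem and the theorem on $G_\delta$ covers are new.

In Section 2 we show that the boundary of a closed $G_\kappa$ set in a $T_5$ compactum has weight at most $2^\kappa$. In Section 3 we use this to prove the structure theorem.

In Section 4 we prove that $L(X_\kappa)\leq 2^\kappa$ for every finite product $X$ of compacta, each of which is $T_5$ or has tightness at most $\kappa$. This contains the theorems of both Fleischman--Williams and Pytkeev.

In Section 5 we prove the three inequalities above. We also show that under PFA the inequality $|X|\leq 2^{c(X)}$ holds for all $T_5$ compacta.

We use elementary submodels $M\prec H(\mu)$, where $\mu$ is a large enough regular cardinal; \cite{D} has all the background we need. We call $M$ \emph{$\kappa$-closed} if $[M]^{\leq\kappa}\subseteq M$. If $\theta^\kappa=\theta$ is infinite, then every subset of $H(\mu)$ of size at most $\theta$ is contained in a $\kappa$-closed elementary submodel of size $\theta$. If $\theta+1\subseteq M$, then every $S\in M$ with $|S|\leq\theta$ is a subset of $M$.

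A compactum is a compact Hausdorff space, and $\partial A$ is the boundary of $A$. Cardinal functions are infinite and are denoted as in \cite{Ju}. The following standard facts (see \cite{E}) are used without comment.
\begin{itemize}
\item In a $T_5$ space, separated sets have disjoint neighbourhoods.
\item Continuous Hausdorff images of $T_5$ compacta are $T_5$.
\item Regular spaces satisfy $w(X)\leq 2^{d(X)}$.
\item A closed $G_\kappa$ subset of a compactum has a neighbourhood base of size at most $\kappa$.
\item If $H$ is an infinite closed subset of a compactum $X$, then there is a continuous $g:X\to[0,1]$ such that $0$ is a non-isolated point of $g(H)$.
\end{itemize}

\section{Boundaries in hereditarily normal compacta}

Throughout, $\kappa$ is an infinite cardinal. The first lemma is in the spirit of Kat\v{e}tov's theorem on hereditarily normal products \cite{K}.

\begin{lemma}\label{lemcell}
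Let $G$ be a closed $G_\kappa$ subset of a $T_5$ compactum $X$. Then $\partial G$ meets at most $\kappa$ members of any disjoint family of open subsets of $X$.
\end{lemma}

\begin{proof}
Suppose that $\{O_\xi:\xi<\kappa^+\}$ is a disjoint open family and that $d_\xi\in O_\xi\cap\partial G$ for every $\xi$. Put
$$A=\{d_\xi:\xi<\kappa^+\},\qquad B=X\setminus\Big(G\cup\bigcup_{\xi<\kappa^+}O_\xi\Big).$$
Since $\overline A\subseteq G$ and $\overline B$ misses every $O_\xi$, the sets $A$ and $B$ are separated. So there is an open $U\supseteq A$ with $\overline U\cap B=\emptyset$. As $d_\xi\in\partial G$, we can pick $x_\xi\in (U\cap O_\xi)\setminus G$.

Write $G=\bigcap_{i<\kappa}W_i$ with each $W_i$ open. For some $i$, infinitely many of the $x_\xi$ lie outside $W_i$. Let $x$ be an accumulation point of these. Then $x\notin W_i$, so $x\notin G$. Each $O_\xi$ contains just one of the chosen points, so $x$ lies in no $O_\xi$. Thus $x\in\overline U\cap B$, a contradiction.
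\end{proof}

Let $\kappa^*$ be the least cardinal such that $2^{\kappa^*}>2^\kappa$. Then $\kappa<\kappa^*\leq 2^\kappa$ and $(2^\kappa)^{<\kappa^*}=2^\kappa$. Also $\kappa^*$ is regular, since otherwise $2^{\kappa^*}=(2^{<\kappa^*})^{\cf\kappa^*}=2^\kappa$. Working with this cardinal is what keeps our results free of assumptions on cardinal arithmetic.

The next two lemmas are variants of known arguments. The first uses the counting from Jones' lemma, as in \cite{T}. The second follows Shapirovskii's proof that $nw(X)\leq 2^{s(X)}$ for regular spaces (see \cite{Ju}).

\begin{lemma}\label{lemjones}
Let $D$ be a discrete subspace of a $T_5$ compactum $X$ with $|D|=\kappa^*$. Then $X$ has a disjoint family of $\kappa^+$ open sets, each of which meets $D$.
\end{lemma}

\begin{proof}
For $d\in D$ choose a continuous $f_d:X\to[0,1]$ which is $1$ at $d$ and $0$ on $D\setminus\{d\}$. The diagonal map $f:X\to[0,1]^D$ is one-to-one on $D$, and $f(D)$ is discrete. Moreover $f(X)$ is a $T_5$ compactum of weight at most $\kappa^*\leq 2^\kappa$. Disjoint open families pull back along $f$, so we may assume that $X$ has a base $\mathcal B$ of size at most $2^\kappa$.

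Suppose the conclusion fails. For $A\subseteq D$ the sets $A$ and $D\setminus A$ are separated, so there is an open $U_A\supseteq A$ whose closure misses $D\setminus A$. Let $\mathcal V_A$ be a maximal disjoint family of members of $\mathcal B$ that are contained in $U_A$ and meet $A$. Then $|\mathcal V_A|\leq\kappa$, and by maximality $A=D\cap\overline{\bigcup\mathcal V_A}$. So $A\mapsto\mathcal V_A$ is one-to-one. This gives $2^{\kappa^*}\leq(2^\kappa)^\kappa=2^\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{lemspread}
Let $X$ be a compactum with no discrete subspace of size $\kappa^*$. Then $w(X)\leq 2^\kappa$, and $X$ is the union of at most $2^\kappa$ sets of the form $\overline A$ with $|A|<\kappa^*$.
\end{lemma}

\begin{proof}
Take $M\prec H(\mu)$ of size $2^\kappa$ with $X\in M$, $2^\kappa+1\subseteq M$ and $[M]^{<\kappa^*}\subseteq M$.

\medskip
\noindent{\bf Claim.} Every $p\in X$ lies in $\overline A$ for some $A\in[X\cap M]^{<\kappa^*}$.

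\begin{proof}[Proof of Claim]
Let $Q$ be the set of those $y\in X\cap M$ such that $f(y)=f(p)$ for all $f\in C(X)\cap M$. Distinct points of $X\cap M$ are separated by a function in $M$, so $|Q|\leq 1$. Since $\mathbb R\subseteq M$, every $y\in(X\cap M)\setminus Q$ has an open neighbourhood $V_y\in M$ with $p\notin V_y$. For as long as possible, choose $y_\alpha\in X\cap M$ outside
$$S_\alpha=Q\cup\overline{\{y_\beta:\beta<\alpha\}}\cup\bigcup_{\beta<\alpha}V_{y_\beta}.$$
The chosen points form a discrete set, so $X\cap M\subseteq S_\alpha$ for some $\alpha<\kappa^*$. As $S_\alpha\in M$, elementarity gives $S_\alpha=X$. Hence $p$ is in the closure of $Q\cup\{y_\beta:\beta<\alpha\}$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

This proves the second assertion. It also shows that any two points of $X$ lie in a single set $\overline A$ with $A\in[X\cap M]^{<\kappa^*}$. Such a set belongs to $M$ and has weight at most $2^\kappa$. So its points are separated by a family of at most $2^\kappa$ members of $C(X)$. This family can be taken in $M$, and it is then a subset of $M$. Therefore $C(X)\cap M$ separates the points of $X$, and $w(X)\leq 2^\kappa$.
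\end{proof}

Lemmas \ref{lemjones} and \ref{lemspread} together give Shapirovskii's inequality. With Lemma \ref{lemcell} they give the following theorem, which needs no assumption on cellularity. It may be compared with Marde\v{s}i\'c's theorem \cite{M} that continuous images of ordered compacta have a base of sets with metrizable boundaries.

\begin{theorem}\label{thmboundary}
Let $G$ be a closed $G_\kappa$ subset of a $T_5$ compactum. Then $\partial G$ has no discrete subspace of size $\kappa^*$, and $w(\partial G)\leq 2^\kappa$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemjones}, a discrete subset of $\partial G$ of size $\kappa^*$ would meet $\kappa^+$ disjoint open sets. This contradicts Lemma \ref{lemcell}. Now apply Lemma \ref{lemspread} to $\partial G$.
\end{proof}

\section{A structure theorem}

Let $X$ be a compactum, and let $M\prec H(\mu)$ be $\kappa$-closed with $X\in M$ and $2^\kappa+1\subseteq M$. We put no bound on $|M|$. As in \cite{Ban}, call two points of $X$ equivalent if no function in $C(X)\cap M$ separates them. The equivalence class of $x$ is a closed set, which we denote by $[x]$. Let $\mathcal G(x)$ be the family of closed $G_\kappa$ subsets of $X$ that belong to $M$ and contain $x$. Finally, put
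$$K=\overline{X\cap M},\qquad Y=\bigcup\{C\in M: C\subseteq X\text{ is compact and }w(C)\leq 2^\kappa\}.$$

\begin{lemma}\label{lembasic}
With this notation the following hold.
\begin{enumerate}
\item $X\cap M\subseteq Y\subseteq K$.
\item Every class contains at most one point of $Y$.
\item The family $\mathcal G(x)$ depends only on $[x]$ and is closed under intersections of size at most $\kappa$. Moreover $\bigcap\mathcal G(x)=[x]$.
\item Every class meets $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Singletons give the first inclusion. A compact $C\in M$ of weight at most $2^\kappa$ has a dense set of size at most $2^\kappa$ in $M$, and this set is contained in $M$.

(2) Two points of $Y$ lie in a single compact $C\in M$ of weight at most $2^\kappa$. As in the proof of Lemma \ref{lemspread}, $C(X)\cap M$ separates the points of $C$.

(3) A closed $G_\kappa$ set in $M$ is the common zero set of at most $\kappa$ functions in $M$, so it is a union of classes. If $f\in C(X)\cap M$, then $f^{-1}(f(x))\in\mathcal G(x)$, because $\mathbb R\subseteq M$. Closure under intersections holds since $M$ is $\kappa$-closed.

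(4) By elementarity every member of $\mathcal G(x)$ meets $X\cap M$. Now use (3) and compactness.
\end{proof}

The next lemma is the main step. It says that a point outside $Y$ behaves like a $P$-point towards everything that lies outside its own class.

\begin{lemma}\label{lemP}
Suppose that $X$ is $T_5$. Let $x\in X\setminus Y$ and $Z=[x]$. Then for every closed $G_\kappa$ set $G$ containing $x$ there is an open neighbourhood $V$ of $x$ with $V\setminus Z\subseteq G$.
\end{lemma}

\begin{proof}
If $E\in\mathcal G(x)$, then $\partial E\in M$, so $\partial E\subseteq Y$ by Theorem \ref{thmboundary}. Hence
\begin{equation}\label{eqint}
Z\setminus Y\subseteq\Int E\quad\text{for every }E\in\mathcal G(x).
\end{equation}
Suppose that there is no such $V$. Then $x$ is in the closure of $S=X\setminus(G\cup Z)$.

\medskip
\noindent{\bf Claim.} For every $E\in\mathcal G(x)$ there is a point $b\in(\partial G\cap\Int E)\setminus Z$.

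\begin{proof}[Proof of Claim]
By \eqref{eqint} and Lemma \ref{lembasic}(2), $x$ has a closed neighbourhood $N\subseteq\Int E$ that misses $Z\cap Y$. Let $\{W_i:i<\kappa\}$ be a neighbourhood base of $G$. Pick $a_i\in S\cap N\cap W_i$, and put $A=\{a_i:i<\kappa\}$. Since $A\cap Z=\emptyset$, Lemma \ref{lembasic}(3) gives $E'\in\mathcal G(x)$ disjoint from $A$.

Every neighbourhood of $G$ meets $A$, so there is $b\in G\cap\overline A$. As $A$ misses $G$, we have $b\in\partial G$. Also $b\in N$, so $b\in\Int E$ and $b\notin Z\cap Y$. Finally $b\notin\Int E'$, so $b\notin Z\setminus Y$ by \eqref{eqint}.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

We define a decreasing sequence $\langle E_\xi:\xi<\kappa^+\rangle$ in $\mathcal G(x)$, starting with $E_0=X$ and taking intersections at limit stages. Given $E_\xi$, the Claim provides $b_\xi\in(\partial G\cap\Int E_\xi)\setminus Z$, and we choose $E_{\xi+1}\subseteq E_\xi$ with $b_\xi\notin E_{\xi+1}$. The open sets $(\Int E_\xi)\setminus E_{\xi+1}$ are pairwise disjoint and all of them meet $\partial G$. This contradicts Lemma \ref{lemcell}.
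\end{proof}

\begin{theorem}\label{thmstructure}
Suppose that $X$ is $T_5$, and let $Z$ be a class.
\begin{enumerate}
\item The set $Z\setminus K$ is open in $X$.
\item Every point of $(Z\cap K)\setminus Y$ is isolated in $Z\cap K$.
\end{enumerate}
In particular $Z\cap K$ has at most one non-isolated point, and it is finite if $Z\cap Y=\emptyset$.
\end{theorem}

\begin{proof}
(1) Let $x\in Z\setminus K$, and let $N$ be a closed neighbourhood of $x$ that misses $K$. For $E\in\mathcal G(x)$ we have $\partial E\subseteq Y\subseteq K$, so the trace $E\cap N$ is clopen in $N$. These traces are closed under countable intersections. In a compact space, a strictly decreasing sequence of clopen sets cannot have an open intersection. So there is a smallest trace $E\cap N$, and it equals $Z\cap N$ by Lemma \ref{lembasic}(3). Since $x\in\Int E$, the set $Z\cap N\subseteq Z\setminus K$ is a neighbourhood of $x$.

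(2) By Lemma \ref{lembasic}(2) it suffices to show that every closed set $H\subseteq(Z\cap K)\setminus Y$ is finite. The set $Z\cap M$ has at most one point, and that point is in $Y$. Therefore
$$H\subseteq\overline{(X\cap M)\setminus Z}\subseteq\overline{X\setminus Z}.$$
Suppose that $H$ is infinite. Take a continuous $g:X\to[0,1]$ such that $0$ is non-isolated in $g(H)$, and let $G=g^{-1}(0)$. By compactness some $x\in H\cap G$ is in the closure of $H\setminus G$. Lemma \ref{lemP} gives an open $V\ni x$ with $V\setminus Z\subseteq G$. Then
$$V\cap H\subseteq V\cap\overline{X\setminus Z}\subseteq\overline{V\setminus Z}\subseteq G,$$
contrary to the choice of $x$.
\end{proof}

Here is a version that does not mention submodels.

\begin{corollary}\label{corstructure}
Let $X$ be a $T_5$ compactum, and let $\theta=\theta^\omega$ be an infinite cardinal, for instance $\theta=\cont$. Every subset of $X$ of size at most $\theta$ is contained in a closed set $K$ with $d(K)\leq\theta$ and with the following property: $X\setminus K$ is the union of a disjoint family of open sets, each of whose boundaries has at most one non-isolated point.
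\end{corollary}

\begin{proof}
Take $\kappa=\omega$, and let $M$ have size $\theta$ and contain the given set as a subset. The sets $Z\setminus K$ are open, they partition $X\setminus K$, and $\partial(Z\setminus K)\subseteq Z\cap K$.
\end{proof}

Treybig \cite{Tr} proved that a continuous image of an ordered compactum is metrizable if it is a continuum that cannot be separated by fewer than three points. The following is an analogue for $T_5$ compacta. It applies, for instance, to $T_5$ Cantor manifolds of dimension at least two.

\begin{corollary}
Let $X$ be a $T_5$ compactum such that $X\setminus F$ is connected whenever $F$ is a closed set with at most one non-isolated point. Then $d(X)\leq\cont$.
\end{corollary}

\begin{proof}
Take $\kappa=\omega$ and $|M|=\cont$. Suppose that $K\neq X$. Then $O=Z\setminus K$ is a non-empty open set for some class $Z$. Now $X\cap M$ is infinite and $Z$ contains at most one of its points, so $\overline O\neq X$. Hence $X\setminus\partial O$ is disconnected, a contradiction.
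\end{proof}

\begin{question}
Can the open sets in Corollary \ref{corstructure} always be chosen with finite boundaries?
\end{question}

\section{$G_\kappa$ covers of finite products}

We can now answer Question \ref{QA} for $T_5$ compacta and for their finite products, which need not be $T_5$.

\begin{theorem}\label{thmcover}
Let $X=\prod_{i<n}X_i$, where $n<\omega$ and each $X_i$ is a compactum which is $T_5$ or has tightness at most $\kappa$. Then $L(X_\kappa)\leq 2^\kappa$.
\end{theorem}

\begin{proof}
Products of closed $G_\kappa$ sets form a base for $X_\kappa$, so let $\mathcal U$ be a cover of $X$ by such products. Let $M$ be a $\kappa$-closed elementary submodel of size $2^\kappa$ with $\mathcal U,X_0,\dots,X_{n-1}\in M$ and $2^\kappa+1\subseteq M$. We show that $\mathcal U\cap M$ covers $X$.

Fix $p\in X$. Let $K_i$, $Y_i$, $Z_i=[p_i]$ and $\mathcal G_i=\mathcal G(p_i)$ be the objects of Section 3 for the factor $X_i$. Put
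$$I=\{i<n:Z_i\cap Y_i\neq\emptyset\},\qquad J=n\setminus I.$$
Suppose that $t(X_i)\leq\kappa$. The closure of a subset of $X_i\cap M$ of size at most $\kappa$ belongs to $M$ and has weight at most $2^\kappa$. So $K_i=Y_i$, and $i\in I$ by Lemma \ref{lembasic}(4). Thus $X_j$ is $T_5$ for every $j\in J$. By Theorem \ref{thmstructure} the set
$$B=\prod_{j\in J}(Z_j\cap K_j)$$
is finite. (If $J=\emptyset$, it consists of the empty tuple.)

For $i\in I$ choose a compact $C_i\in M$ of weight at most $2^\kappa$ and a point $y_i\in Z_i\cap C_i$. For each $e\in B$ choose $G^e=\prod_{i<n}G^e_i\in\mathcal U$ containing the point whose coordinates are $y_i$ for $i\in I$ and $e_j$ for $j\in J$. For $i\in I$ put
$$E_i=C_i\cap\bigcap_{e\in B}G^e_i .$$
Then $y_i\in E_i$. The space $C_i$ has at most $2^\kappa$ closed $G_\kappa$ subsets, so all of them belong to $M$. In particular $E_i\in M$, even though the sets $G^e$ need not be in $M$.

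Let $P=\{q\in X:q_i\in E_i\text{ for all }i\in I\}$. Let $\Sigma$ be the set of points of $P$ that have no neighbourhood in $P$ which is covered by finitely many members of $\mathcal U$. For $F\in\prod_{j\in J}\mathcal G_j$ put
$$P(F)=\{q\in P:q_j\in F_j\text{ for all }j\in J\}.$$
The sets $P$, $\Sigma$ and $P(F)$ are closed and belong to $M$.

\medskip
\noindent{\bf Claim.} There is $F$ such that $P(F)\cap\Sigma=\emptyset$.

\begin{proof}[Proof of Claim]
If not, then by elementarity every $P(F)$ meets $\Sigma\cap M$. The sets $P(F)$ form a downward directed family, so by compactness there is a point $r\in\overline{\Sigma\cap M}$ that lies in all of them. For $j\in J$ we have $r_j\in Z_j\cap K_j$, so $e=r\upharpoonright J$ belongs to $B$.

For $j\in J$ we have $e_j\notin Y_j$. So Lemma \ref{lemP} gives an open $V_j\ni e_j$ with $V_j\setminus Z_j\subseteq G^e_j$. Choose $s\in\Sigma\cap M$ with $s_j\in V_j$ for all $j\in J$. Each $s_j$ lies in $X_j\cap M\subseteq Y_j$, and hence outside $Z_j$. Therefore
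$$\{q\in P:q_j\in V_j\setminus Z_j\text{ for all }j\in J\}$$
is an open neighbourhood of $s$ in $P$. It is contained in $G^e$, which contradicts $s\in\Sigma$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

For $F$ as in the Claim, the compact set $P(F)$ is covered by finitely many members of $\mathcal U$. By elementarity these can be taken from $M$. Let $p'$ be the point with coordinates $y_i$ for $i\in I$ and $p_j$ for $j\in J$. Then $p'\in P(F)$, so $p'\in G$ for some $G\in\mathcal U\cap M$. The factors of $G$ are closed $G_\kappa$ sets in $M$, so they are unions of classes. Since $p'_i\in[p_i]$ for every $i<n$, it follows that $p\in G$.
\end{proof}

\begin{corollary}\label{cordelta}
Every $G_\delta$ cover of a finite product of $T_5$ compacta has a subcover of size at most $\cont$.
\end{corollary}

\begin{corollary}
Assume CH. If $X$ is a finite product of $T_5$ compacta, then $X_\delta$ is paracompact.
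\end{corollary}

\begin{proof}
Every open cover of $X_\delta$ is refined by a cover $\{G_\alpha:\alpha<\omega_1\}$ by zero-sets of $X$. The sets $G_\alpha\setminus\bigcup_{\beta<\alpha}G_\beta$ are open in $X_\delta$ and form a disjoint refinement.
\end{proof}

\begin{corollary}
If a $T_5$ compactum is covered by nowhere dense zero-sets, then its weight is at most $\cont$.
\end{corollary}

\begin{proof}
By Corollary \ref{cordelta}, at most $\cont$ of these sets cover the space. Each is its own boundary, so it has weight at most $\cont$ by Theorem \ref{thmboundary}. Hence the space has a network of size at most $\cont$, and for compacta weight and network weight agree.
\end{proof}

\section{Applications to cardinal inequalities}

We begin with density and the hereditary Lindel\"of number. Both proofs apply Theorem \ref{thmstructure} along a chain of submodels, in the way one would use complementary intervals in an ordered space.

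\begin{theorem}\label{thmdhl}
Let $X$ be a $T_5$ compactum. Then
$$d(X)\leq(c(X)^\omega)^+\qquad\text{and}\qquad hL(X)\leq s(X)^\omega.$$
\end{theorem}

\begin{proof}
In both parts $\kappa=\omega$, and $\theta$ will be a cardinal with $\theta^\omega=\theta$. We use an increasing chain $\langle M_\alpha:\alpha<\theta^+\rangle$ of $\omega$-closed elementary submodels of size $\theta$ with $X\in M_0$, $\theta+1\subseteq M_0$ and $M_\alpha\in M_{\alpha+1}$. We write $K_\alpha$ and $[x]_\alpha$ for the objects of Section 3 defined from $M_\alpha$.

For the first inequality let $\theta=c(X)^\omega$. It is enough to show that $X=\bigcup_{\alpha<\theta^+}K_\alpha$. Suppose that $x$ lies in no $K_\alpha$, and put $O_\alpha=[x]_\alpha\setminus K_\alpha$. By Theorem \ref{thmstructure}, the non-empty sets $[z]_\alpha\setminus K_\alpha$ form a disjoint open family. This family has size at most $\theta$ and belongs to $M_{\alpha+1}$, so $O_\alpha\in M_{\alpha+1}$.

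Since $x\in O_\alpha\setminus M_{\alpha+1}$, the set $O_\alpha$ is infinite. Hence it contains two points of $M_{\alpha+1}$, and at most one of them is in $[x]_{\alpha+1}$. So $O_\alpha\setminus[x]_{\alpha+1}$ is a non-empty open set. These $\theta^+$ sets are pairwise disjoint, because $O_\beta\subseteq[x]_{\alpha+1}$ for $\beta>\alpha$. This contradicts $c(X)\leq\theta$.

For the second inequality let $\theta=s(X)^\omega$. It is enough to show that every closed set is a $G_\theta$ set. Collapsing a non-empty closed set to a point gives a $T_5$ compactum of no larger spread. So we need only show that every point $y\in X$ is a $G_\theta$ set.

Suppose that $y$ is not, and take the chain with $y\in M_0$. Each $[y]_\alpha$ is a $G_\theta$ set. By Lemma \ref{lembasic} and Theorem \ref{thmstructure}(2), the set $([y]_\alpha\cap K_\alpha)\setminus\{y\}$ is discrete, so it has size at most $\theta$. If we had $[y]_\alpha\subseteq K_\alpha$, then $\{y\}$ would be a $G_\theta$ set. So there is $x_\alpha\in[y]_\alpha\setminus K_\alpha$, and by elementarity we may take $x_\alpha\in M_{\alpha+1}$.

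Since $x_\alpha$ and $y$ are distinct points of $M_{\alpha+1}$, the closed set $K_\alpha\cup[y]_{\alpha+1}$ omits $x_\alpha$. It contains $x_\beta$ for every $\beta\neq\alpha$. Thus $\{x_\alpha:\alpha<\theta^+\}$ is a discrete set of size $\theta^+$, a contradiction.
\end{proof}

To bound the cardinality we need one more consequence of Lemma \ref{lemcell}.

\begin{lemma}\label{lemchar}
Let $X$ be a $T_5$ compactum and $\lambda$ a regular uncountable cardinal. Let $\langle C_\alpha:\alpha<\lambda\rangle$ be an increasing sequence of closed sets whose union $C$ is dense in $X$. Then $\chi(x,X)\leq\lambda$ for every $x\in X\setminus C$.
\end{lemma}

\begin{proof}
Every countable subset of $C$ has its closure inside $C$. As $C$ is dense, it follows that $C$ meets every non-empty zero-set of $X$.

For $\alpha<\lambda$ choose a zero-set $V_\alpha\ni x$ disjoint from $C_\alpha$. It suffices to show that $H=\bigcap_{\alpha<\lambda}V_\alpha$ is finite, since then $\{x\}$ is a $G_\lambda$ set. If $H$ is infinite, there are a continuous $g:X\to[0,1]$ and positive numbers $r_k\in g(H)$ with $r_k\to0$.

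We define increasing ordinals $\alpha_\xi<\lambda$ and compact sets $P_\xi$ for $\xi<\omega_1$. Start with $\alpha_0=0$ and take suprema at limit stages. Given $\alpha_\zeta$ for $\zeta\leq\xi$, pick for each $k<\omega$ a point
$$a_{\xi,k}\in C\cap g^{-1}(r_k)\cap\bigcap_{\zeta\leq\xi}V_{\alpha_\zeta}.$$
Let $P_\xi$ be the closure of $\{a_{\xi,k}:k<\omega\}$, and choose $\alpha_{\xi+1}>\alpha_\xi$ with $P_\xi\subseteq C_{\alpha_{\xi+1}}$.

Let $F=\overline{\bigcup_{\xi<\omega_1}P_\xi}$. We have $P_\xi\subseteq V_{\alpha_\xi}\cap C_{\alpha_{\xi+1}}$. So $P_\xi$ misses the closed set $C_{\alpha_\xi}\cup V_{\alpha_{\xi+1}}$, which contains every other $P_\zeta$. Hence the sets $P_\xi$ are pairwise disjoint and open in $F$. Each contains a cluster point of $\langle a_{\xi,k}:k<\omega\rangle$, and such a point lies on the boundary in $F$ of $F\cap g^{-1}(0)$. This contradicts Lemma \ref{lemcell}, applied to $F$ with $\kappa=\omega$.
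\end{proof}

Let $\sigma(X)$ be the supremum of the cardinalities of the separable closed subspaces of $X$.

\begin{theorem}\label{thmcard}
Let $X$ be a $T_5$ compactum.
\begin{enumerate}
\item $|X|\leq 2^{c(X)\cdot\cont}$. In particular $|X|\leq 2^{c(X)}$ whenever $c(X)\geq\cont$.
\item If $2^{\aleph_m}>\cont$ for some $m<\omega$, then $|X|\leq 2^{c(X)}\cdot\sigma(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a closed subspace \emph{thin} if it has no discrete subset of size $\aleph_0^*$. Let $b$ be the supremum of the cardinalities of the thin subspaces of $X$. By Lemma \ref{lemspread} thin subspaces have weight at most $\cont$, so $b\leq 2^\cont$.

\medskip
\noindent{\bf Claim.} For every infinite $A\subseteq X$ we have $|\overline A|\leq 2^{|A|}\cdot b$. If $|A|<\aleph_\omega$, then also $|\overline A|\leq 2^{|A|}\cdot\sigma(X)$.

\begin{proof}[Proof of Claim]
We argue by induction on $\lambda=|A|$. If $\lambda=\omega$, then $\overline A$ is separable. It is therefore ccc, and so it is thin by Lemma \ref{lemjones}.

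Let $\lambda>\omega$. Write $A$ as an increasing union of infinite sets $A_\alpha$ of smaller size, for $\alpha<\cf\lambda$, and put $C=\bigcup_\alpha\overline{A_\alpha}$. By the inductive hypothesis $|C|$ satisfies the required bounds. It remains to count the points of $\overline A\setminus C$. Note that $w(\overline A)\leq 2^\lambda$.

Suppose that $\cf\lambda>\omega$. By Lemma \ref{lemchar}, each of these points has character at most $\lambda$ in $\overline A$. So there are at most $(2^\lambda)^\lambda=2^\lambda$ of them. This is the only case that occurs when $\lambda<\aleph_\omega$.

Suppose that $\cf\lambda=\omega$. Then each of these points lies in a zero-set of $\overline A$ that misses the dense set $C$. Such a zero-set is its own boundary in $\overline A$, so it is thin by Theorem \ref{thmboundary}. Since $\overline A$ has at most $(2^\lambda)^\omega=2^\lambda$ zero-sets, we get $|\overline A\setminus C|\leq 2^\lambda\cdot b$.
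\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $\kappa=c(X)$. By Lemma \ref{lemjones}, $X$ has no discrete subspace of size $\kappa^*$. By Lemma \ref{lemspread}, $X$ is then the union of at most $2^\kappa$ sets $\overline A$ with $2^{|A|}\leq 2^\kappa$. The Claim gives
$$|X|\leq 2^{c(X)}\cdot b,$$
and (1) follows.

Under the hypothesis of (2) we have $\aleph_0^*<\aleph_\omega$. By Lemma \ref{lemspread}, every thin subspace is the union of at most $\cont$ sets $\overline A$ with $|A|<\aleph_\omega$ and $2^{|A|}\leq\cont$. So $b\leq\cont\cdot\sigma(X)$ by the second part of the Claim.
\end{proof}

Thus, when $\cont<\aleph_\omega$, every $T_5$ compactum with $|X|>2^{c(X)}$ already has a separable closed subspace with more than $\cont$ points. Nyikos, Shapirovskii, Szentmikl\'ossy and Veli\v{c}kovi\'c \cite{NSSV}, using Balogh's theorem \cite{B}, showed that under PFA every separable $T_5$ compactum is sequential, and so has at most $\cont$ points. Since PFA implies $\cont=\aleph_2$, Theorem \ref{thmcard}(2) lifts their bound from the separable case to all $T_5$ compacta.

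\begin{corollary}
Assume PFA. Then $|X|\leq 2^{c(X)}$ for every $T_5$ compactum $X$.
\end{corollary}

By Fedorchuk's example this conclusion fails under $\diamondsuit$. So it is independent of ZFC, provided that PFA is consistent. The same example shows that the factor $\cont$ in Theorem \ref{thmcard}(1) cannot be dropped in ZFC. We do not know whether the hypothesis of Theorem \ref{thmcard}(2) is needed.

\begin{question}
Is $|X|\leq 2^{c(X)}\cdot\sigma(X)$ provable in ZFC for all $T_5$ compacta?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} A. V. Arhangel'skii, \emph{The power of bicompacta with first axiom of countability}, Dokl. Akad. Nauk SSSR 187 (1969), 967--970.

\bibitem{B} Z. Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. 105 (1989), 755--764.

\bibitem{Ban} I. Bandlow, \emph{A construction in set-theoretic topology by means of elementary substructures}, Z. Math. Logik Grundlag. Math. 37 (1991), 467--480.

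\bibitem{BS} A. Bella and S. Spadaro, \emph{Cardinal invariants for the $G_\delta$ topology}, arXiv:1707.04871.

\bibitem{D} A. Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. 13 (1988), 17--72.

\bibitem{E} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{F} V. V. Fedorchuk, \emph{Fully closed mappings and the consistency of some theorems of general topology with the axioms of set theory}, Mat. Sb. 99 (1976), 3--33.

\bibitem{FW} W. Fleischman and S. Williams, \emph{The $G_\delta$-topology on compact spaces}, Fund. Math. 83 (1974), 143--149.

\bibitem{J} I. Juh\'asz, \emph{On two problems of A. V. Arkhangel'skii}, General Topology Appl. 2 (1972), 151--156.

\bibitem{Ju} I. Juh\'asz, \emph{Cardinal Functions in Topology -- Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{K} M. Kat\v{e}tov, \emph{Complete normality of Cartesian products}, Fund. Math. 35 (1948), 271--274.

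\bibitem{M} S. Marde\v{s}i\'c, \emph{Images of ordered compacta are locally peripherally metric}, Pacific J. Math. 23 (1967), 557--568.

\bibitem{NSSV} P. Nyikos, B. Shapirovskii, Z. Szentmikl\'ossy and B. Veli\v{c}kovi\'c, \emph{Complete normality and countable compactness}, Topology Proc. 17 (1992), 395--403.

\bibitem{P} E. G. Pytkeev, \emph{About the $G_\lambda$-topology and the power of some families of subsets on compacta}, Colloq. Math. Soc. J\'anos Bolyai 41 (1985), 517--522.

\bibitem{SS} S. Spadaro and P. Szeptycki, \emph{$G_\delta$ covers of compact spaces}, arXiv:1605.05630.

\bibitem{T} F. D. Tall, \emph{Weakly collectionwise Hausdorff spaces}, Topology Proc. 1 (1976), 295--304.

\bibitem{Tr} L. B. Treybig, \emph{Concerning continua which are continuous images of compact ordered spaces}, Duke Math. J. 32 (1965), 417--422.

\bibitem{U} T. Usuba, \emph{$G_\delta$-topology and compact cardinals}, arXiv:1709.07991.

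\end{thebibliography}

\end{document}
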